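\documentclass[11pt]{article}

\usepackage{a4wide}
\usepackage{parskip}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}

\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\ALG}{ALG}
\DeclareMathOperator{\BAD}{BAD}
\renewcommand{\epsilon}{\varepsilon}

\title{Advice Lower Bounds for Priority Algorithms by Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Fixed priority algorithms with advice are greedy algorithms assisted by
  an oracle. Borodin, Boyar, Larsen, and Pankratov showed in 2018 that
  suitable pairs of gadgets force such algorithms to read linearly many
  advice bits in order to beat an explicit approximation ratio. Their
  proof uses two reductions, starting from online string guessing. Boyar,
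  Larsen, and Pankratov later removed one of these and doubled the advice
  bound. We prove the theorem, with the doubled bound, using no reduction
  and no outside result. The observation behind the proof is that an input
  built from gadgets is determined by its advice together with the set of
  gadgets on which the algorithm errs. There are too many inputs for both
  of these always to be small.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Many greedy algorithms sort their input and then settle the items one by
one, never reconsidering a decision. The fixed priority model of Borodin,
Nielsen, and Rackoff~\cite{BNR} makes this description precise enough to
support lower bounds. One can then ask how much information about the
input a greedy algorithm needs in order to overcome those bounds.

Borodin, Boyar, Larsen, and Pankratov~\cite{BBLP} studied this question by
adding advice to the model. Their main result is a general template
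\cite[Theorems~5.2 and~5.3]{BBLP}. Suppose that a problem has many disjoint
pairs of instances, called gadgets, of at most $s$ items each, where the
two gadgets of a pair begin with the same item but call for opposite
decisions on it. Then an algorithm reading fewer than
$(1-H(\epsilon))n/(2s)$ advice bits, where $H$ is the binary entropy,
cannot beat a ratio computed from $\epsilon$ and the values of the gadgets.
The proof starts from the string guessing lower bound of B\"ockenhauer et
al.~\cite{SG}, reduces string guessing to an auxiliary problem called Pair
Matching, and reduces Pair Matching to the problem of interest. Each
reduction runs a simulation in which items must be held back and released
at the right moment.

We give a direct proof, with $(1-H(\epsilon))n/s$ as the advice bound.
Choosing one gadget from each of $k$ pairs gives $2^k$ inputs. If two of
them get the same advice, the algorithm treats them alike up to and
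including the first item of the first pair on which they differ, and it
errs on that item in exactly one of them. Hence no two inputs have both the
same advice and the same set of mistakes, and counting shows that some
input has many mistakes. Since we only compare two runs on inputs fixed
beforehand, there is no simulation to design or verify. The approximation
ratio follows by splitting the optimal value into two parts. This replaces
the two optimizations by differentiation in~\cite{BBLP}.

{\bf Related work.}
The simplest earlier proof that we know of is due to Boyar, Larsen, and
Pankratov~\cite{BLP}. They bypass Pair Matching, and the improvement from
$n/(2s)$ to $n/s$ is theirs. Their theorem also covers a class of adaptive
priority algorithms, which are treated neither in~\cite{BBLP} nor here.
Their proof still builds an online string guessing algorithm out of the
priority algorithm, and it still imports the lower bound of~\cite{SG}. Our
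proof does neither. B\"ockenhauer, Frei, and Horvath~\cite{BFH} also reduce
from string guessing, in the setting of disjoint path allocation.

The counting principle that we use is old. It is folklore in sequence
prediction that a bit string can be recovered from the positions at which a
deterministic predictor fails; see Cover~\cite{Cover} and Cesa-Bianchi et
al.~\cite{CFHW} for arguments in this spirit. The string guessing
bound~\cite{SG} also rests on the size of a Hamming ball, and Emek et
al.~\cite{EFKR} and Mikkelsen~\cite{Mik} give related information-theoretic
bounds for online algorithms. Our contribution is to apply the principle to
the gadget inputs themselves, where the priority order causes no
difficulty.

{\bf Organization.}
Section~\ref{sec:prelim} has the definitions. Section~\ref{sec:count}
bounds the number of mistakes, and Section~\ref{sec:template} derives the
template. The entire argument consists of the proofs of
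Theorems~\ref{thm:count} and~\ref{thm:template}. Two applications appear in
Section~\ref{sec:classic}, and some questions in
Section~\ref{sec:conclusion}.

\section{Preliminaries}
\label{sec:prelim}

The model and the gadget conditions come from~\cite{BBLP}. We write
$[k]=\{1,\ldots,k\}$ and
$H(\epsilon)=-\epsilon\log_2\epsilon-(1-\epsilon)\log_2(1-\epsilon)$.

{\bf Fixed Priority Algorithms with Advice.}
An input is a finite set of items from a universe $\mathcal U$, and $n$
denotes its size. A solution accepts or rejects each item. An algorithm
$\ALG$ begins by fixing a total order on $\mathcal U$, its \emph{priority
order}. An oracle then inspects the input and writes an infinite tape of
advice bits, which $\ALG$ may read from left to right. The items arrive in
order of decreasing priority. The decision on an item is irrevocable, and
is determined by that item, the earlier items, and the bits read so far.

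{\bf Approximation Ratios.}
Let $\ALG(I)$ and $\OPT(I)$ be the values of the algorithm's solution and
of an optimal solution to $I$. The (asymptotic) approximation ratio of
$\ALG$ is the infimum of those $c\ge1$ for which there is a constant
$\alpha$ such that all inputs satisfy $\ALG(I)\le c\OPT(I)+\alpha$, when
minimizing, or $\OPT(I)\le c\ALG(I)+\alpha$, when maximizing.

{\bf Gadgets.}
The gadgets may depend on the priority order.

\begin{definition}
\label{def:family}
A \emph{gadget family of size $s$} for $\ALG$ is an infinite sequence of
pairs of instances $(G_i^1,G_i^2)$, $i=1,2,\ldots$, with the following
properties.\footnote{In~\cite{BBLP}, the pairs are indexed by the rationals
in $[0,1/2]$. Any enumeration of these gives a sequence.}
\begin{description}
\item[{\normalfont\textit{First item}:}] $G_i^1$ and $G_i^2$ have the same
  item of highest priority, denoted $m_i$.
\item[{\normalfont\textit{Distinguishing decision}:}] all optimal solutions
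  to one of $G_i^1,G_i^2$ accept $m_i$, and all optimal solutions to the
  other reject it.
\item[{\normalfont\textit{Size}:}] no gadget has more than $s$ items.
\item[{\normalfont\textit{Disjoint copies}:}] gadgets from different pairs
  are disjoint, and for each $k\geq 1$ and $x\in\{1,2\}^k$ they combine
  into an input
  \[ I_x=G_1^{x_1}\cup\cdots\cup G_k^{x_k}. \]
\end{description}
\end{definition}

We say that $\ALG$ makes a \emph{mistake} at $i$ on $I_x$ if its decision on
$m_i$ is not the optimal one for $G_i^{x_i}$. For a gadget $G$, let
$\BAD(G)$ be the best value of a solution to $G$ that makes the non-optimal
decision on the first item. The objective is \emph{additive} if the value of
a solution to $I_x$ is the sum of the values of its restrictions to the $k$
gadgets (see also Remark~\ref{rem:additive}). Infeasible solutions have
value $+\infty$ when minimizing and $-\infty$ when maximizing.

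\section{Counting Mistakes}
\label{sec:count}

We first show that short advice leads to many mistakes.

\begin{theorem}
\label{thm:count}
Fix a gadget family for $\ALG$, an integer $k\ge1$, and
$\epsilon\in(0,\frac12)$. If $\ALG$ reads at most $(1-H(\epsilon))k$ advice
bits on each input $I_x$ with $x\in\{1,2\}^k$, then it makes at least
$\epsilon k$ mistakes on one of them.
\end{theorem}

\begin{proof}
Let $w(x)$ be the first $\lfloor(1-H(\epsilon))k\rfloor$ bits of the advice
tape for $I_x$, and let $M(x)\subseteq[k]$ be the set of mistakes on $I_x$.
We claim that $x\mapsto(w(x),M(x))$ is injective.

Suppose that $x\ne y$ and $w(x)=w(y)$. Among the indices $i$ with
$x_i\ne y_i$, take the one for which $m_i$ has the highest priority. An item
lying in only one of $I_x$ and $I_y$ comes from a pair $j$ with
$x_j\ne y_j$ and is different from $m_j$. It therefore has lower priority
than $m_j$, and hence lower priority than $m_i$. So the two runs see the
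same items and the same advice up to and including $m_i$, and they make the
same decision on $m_i$. This decision is a mistake in exactly one of the
runs. Thus $M(x)\ne M(y)$, proving the claim.

Fewer than $2^{H(\epsilon)k}$ subsets of $[k]$ have size less than
$\epsilon k$. To see this standard fact, pick each element of $[k]$
independently with probability $\epsilon$. A given set of size
$t<\epsilon k$ is obtained with probability
\[
  \epsilon^t(1-\epsilon)^{k-t}
  >\epsilon^{\epsilon k}(1-\epsilon)^{(1-\epsilon)k}=2^{-H(\epsilon)k},
\]
and these probabilities sum to at most $1$.

Consequently, fewer than $2^{(1-H(\epsilon))k}\cdot2^{H(\epsilon)k}=2^k$
pairs $(w,M)$ have $|M|<\epsilon k$. By the claim, one of the $2^k$ strings
$x$ has $|M(x)|\ge\epsilon k$.
\end{proof}

\section{Lower Bound Template}
\label{sec:template}

When the goal is simply to answer correctly, Theorem~\ref{thm:count} is
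already a lower bound. We illustrate this before turning to general
objective functions.

\subsection{Example: Triangle Finding}
\label{sec:triangle}

In our graph problems, an item is the name of a vertex together with the
names of its neighbors. In Triangle Finding~\cite{BBLP}, a vertex should be
accepted exactly when it lies on a triangle.

\begin{theorem}
Let $\epsilon\in(0,\frac12)$. A fixed priority algorithm for Triangle
Finding that reads at most $(1-H(\epsilon))n/4$ advice bits gives at least
$\epsilon n/4$ wrong answers on some arbitrarily large inputs.
\end{theorem}

\begin{proof}
We use the gadgets of~\cite{BBLP}. For each $i$, take four fresh names. Let
$m_i=(u,\{v,v'\})$ have the highest priority among the items of degree two
on these names, and let $z$ be the remaining name. The triangles $uvv'$ and
the four-cycles $uvzv'$ form a gadget family of size $4$. Now apply
Theorem~\ref{thm:count}, noting that $3k\le n\le4k$ for each $I_x$.
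\end{proof}

\subsection{General Template}

The next theorem contains Theorems~5.2 and~5.3 of~\cite{BBLP}, and allows
the algorithm twice as much advice as they do.

\begin{theorem}
\label{thm:template}
Let $\ALG$ be a fixed priority algorithm with advice for a problem with an
additive objective. Suppose that there is a gadget family of size $s$ for
$\ALG$ in which $\OPT(G_i^j)$ and $\BAD(G_i^j)$ are positive numbers that
do not depend on $i$. Call them $\OPT(G^j)$ and $\BAD(G^j)$, where
$\OPT(G^1)\le\OPT(G^2)$. Let $\epsilon\in(0,\frac12)$. If $\ALG$ reads at
most $(1-H(\epsilon))n/s$ advice bits on inputs of size $n$, then its
approximation ratio is at least the following number $c$.

For a minimization problem, with $r=\min_{j=1,2}\BAD(G^j)/\OPT(G^j)$,
\[
  c=1+\frac{\epsilon(r-1)\OPT(G^1)}
           {\epsilon\OPT(G^1)+(1-\epsilon)\OPT(G^2)}.
\]
For a maximization problem, with $r=\min_{j=1,2}\OPT(G^j)/\BAD(G^j)$,
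\[
  c=1+\frac{\epsilon(r-1)\OPT(G^1)}
           {\epsilon\OPT(G^1)+(1-\epsilon)r\OPT(G^2)}.
\]
\end{theorem}

\begin{proof}
Fix $k\geq 1$. Each $I_x$ has at most $sk$ items, so
Theorem~\ref{thm:count} gives an input $I=I_x$ with at least $\epsilon k$
mistakes. Let $W$ be the sum of $\OPT(G)$ over the gadgets $G$ of $I$ with a
mistake, and let $R$ be the same sum over the rest. Then $\OPT(I)=W+R$.
Moreover, $W\ge\epsilon k\OPT(G^1)$ and $R\le(1-\epsilon)k\OPT(G^2)$, so
\begin{equation}
\label{eq:share}
  \frac RW\le\frac{(1-\epsilon)\OPT(G^2)}{\epsilon\OPT(G^1)}.
\end{equation}
The algorithm loses a factor of at least $r\ge1$ on each gadget with a
mistake, and is at best optimal on the others. When minimizing, this gives
\[
  \ALG(I)\ \ge\ rW+R\ =\ \Bigl(1+\frac{r-1}{1+R/W}\Bigr)\OPT(I)
  \ \ge\ c\OPT(I),
\]
and when maximizing, it gives
\[
  \ALG(I)\ \le\ \frac Wr+R\ =\ \Bigl(1+\frac{r-1}{1+rR/W}\Bigr)^{-1}\OPT(I)
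  \ \le\ \frac{\OPT(I)}{c}.
\]
In both lines, the last step is substitution of~\eqref{eq:share}. Since
$\OPT(I)\ge k\OPT(G^1)$ is unbounded as $k$ grows, no additive constant
$\alpha$ allows a ratio below $c$.
\end{proof}

Taking $r=(v+1)/v$ or $r=v/(v-1)$ gives the form used in applications.

\begin{corollary}
\label{cor:unit}
In Theorem~\ref{thm:template}, suppose that every gadget $G$ has
$\OPT(G)=v$ and $|\BAD(G)-v|=1$. Then the approximation ratio is at least
$1+\frac{\epsilon}{v}$ for a minimization problem, and at least
$1+\frac{\epsilon}{v-\epsilon}$ for a maximization problem.
\end{corollary}

\begin{remark}
\label{rem:additive}
The definition of additivity in~\cite{BBLP} mentions only $\OPT$, but the
proof there also sums the algorithm's value gadget by gadget. Our definition
makes this explicit. Additivity of $\OPT$ alone would not suffice for any
proof. Indeed, let a solution to Triangle Finding cost $n$ if all answers
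are correct and $n+1$ otherwise. Then $\OPT$ is additive and the gadgets of
Section~\ref{sec:triangle} have $r=5/4$, yet every algorithm has asymptotic
ratio $1$.
\end{remark}

\section{Applications to Classic Optimization Problems}
\label{sec:classic}

For illustration, we recall one maximization and one minimization example
from~\cite{BBLP}. Both objectives are additive over vertex-disjoint graphs.
Throughout, $\epsilon\in(0,\frac12)$.

\subsection{Independent Set}

Join each of three pairwise non-adjacent vertices to all vertices of a
five-cycle. The resulting graph is $5$-regular, and the three vertices form
its only maximum independent set. For each $i$, take eight fresh names, and
let $m_i$ have the highest priority among the items of degree five on these
names. Name the vertices so that $m_i$ describes a vertex off the cycle in
$G_i^1$ and a vertex on the cycle in $G_i^2$. Both gadgets have $\OPT=3$ and
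$\BAD=2$, so Corollary~\ref{cor:unit} applies with $s=8$.

\begin{theorem}
A fixed priority algorithm for Maximum Independent Set that reads at most
$(1-H(\epsilon))n/8$ advice bits has approximation ratio at least
$1+\frac{\epsilon}{3-\epsilon}$.
\end{theorem}

\subsection{Vertex Cover}

The graphs in this example go back to~\cite{BBLM}. For $d\in\{2,3\}$, let
$F_d$ consist of a six-cycle $u_1\cdots u_6$ and a seventh vertex adjacent
to $d$ of the vertices $u_1,u_3,u_5$. The only minimum covers of the cycle
are its two alternating triples, so $\{u_1,u_3,u_5\}$ is the only minimum
vertex cover of $F_d$. In $F_2$, this cover contains vertices of both
degrees two and three.

For each $i$, take seven fresh names. Let $m_i$ have the highest priority
among the items of degree two or three on these names, and let $d$ be its
degree. Let $G_i^1$ be $F_2$, named so that $m_i$ describes a cover vertex
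of degree $d$. Let $G_i^2$ be $F_d$, named so that $m_i$ describes the
seventh vertex. Both gadgets have $\OPT=3$. They have $\BAD=4$, since
$u_2,u_4,u_6$ and the seventh vertex form a cover. Thus
Corollary~\ref{cor:unit} applies with $s=7$.

\begin{theorem}
A fixed priority algorithm for Minimum Vertex Cover that reads at most
$(1-H(\epsilon))n/7$ advice bits has approximation ratio at least
$1+\frac{\epsilon}{3}$.
\end{theorem}

\section{Concluding Remarks}
\label{sec:conclusion}

The gadget template for fixed priority algorithms follows from one injective
map and a count of small subsets. The proof suggests two questions.

\begin{itemize}
\item We choose the $2^k$ inputs after the priority order is known, which is
  possible because the order does not depend on the advice. Boyar, Larsen,
  and Pankratov~\cite{BLP} ask whether their approximation bounds hold when
  priorities may depend on earlier decisions, and so indirectly on the
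  advice. Can counting a larger set of inputs answer this?
\item Theorem~\ref{thm:count} gives all mistakes the same weight. Mikkelsen
  \cite{Mik} improved an online bound for bin packing by weighting them.
  For which priority problems would unbalanced gadgets and a weighted count
  give better ratios?
\end{itemize}

\end{document}
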